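\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmo}{Theorem}
\newtheorem*{lemo}{Lemma}
\newtheorem*{questiono}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PID}{\mathrm{PID}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\I}{\mathcal I}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathbb A}
\newcommand{\Lv}{\mathbb L}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\title{The $P$-ideal dichotomy and Ostaszewski spaces}
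\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35; Secondary 03E05, 03E17, 54A35, 54D20}
\keywords{$P$-ideal dichotomy, Ostaszewski space, compact $S$-space, Moore--Mr\'owka problem, preservation theorem}

\begin{document}

\begin{abstract}
We prove that the $P$-ideal dichotomy does not exclude Ostaszewski spaces. Given a supercompact cardinal, any such space can be preserved while forcing the dichotomy, either together with $\CH$ or together with $\mathfrak h=\add(\mathcal M)=\mathfrak c=\aleph_2$. In particular, the dichotomy and $\mathfrak b>\aleph_1$ do not imply that compact hereditarily separable spaces are hereditarily Lindel\"of, that compact countably tight spaces are sequential, or that countably compact perfectly normal spaces are compact.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many consequences of the proper forcing axiom can be derived from two hypotheses of different kinds. One is a combinatorial principle compatible with the continuum hypothesis, and the other is an inequality $\mathfrak x>\aleph_1$ for a cardinal characteristic $\mathfrak x$ of the continuum. Such a derivation involves no forcing, and $\mathfrak x$ records which part of the failure of $\CH$ is being used. In the best cases the inequality is also necessary.

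The principle most often used in this way concerns $P$-ideals. A \emph{$P$-ideal} on a set $S$ is an ideal $\I$ of countable subsets of $S$ that contains the finite sets and is $\sigma$-directed under $\subseteq^*$, inclusion modulo finite. A set $A\subseteq S$ is \emph{locally in} $\I$ if its countable subsets all belong to $\I$. It is \emph{orthogonal} to $\I$ if none of its infinite subsets does.

\begin{itemize}[leftmargin=4em]
\item[$(\PID)$] For every $P$-ideal $\I$ on a set $S$, either
\begin{enumerate}[label=(\arabic*)]
\item some uncountable subset of $S$ is locally in $\I$, or
\item $S$ is a countable union of sets orthogonal to $\I$.
\end{enumerate}
\end{itemize}

This dichotomy was introduced by Abraham and Todor\v cevi\'c \cite{AT} for $S=\omega_1$, and by Todor\v cevi\'c \cite{T2} in general. Raghavan and Todor\v cevi\'c \cite[General Problem~1]{RT} ask, for each consequence of $\PID+\mathrm{MA}_{\aleph_1}$, for a characteristic $\mathfrak x$ such that the consequence is equivalent to $\mathfrak x>\aleph_1$ under $\PID$.

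We consider this problem for Szentmikl\'ossy's theorem \cite{Sz} that $\mathrm{MA}_{\aleph_1}$ excludes compact $S$-spaces. An \emph{$S$-space} is a regular space that is hereditarily separable but not hereditarily Lindel\"of. The following is known; see \cite{T1} for (a), \cite{T3,T4} for (b), and \cite{T5,FTT} for (d). The short proof of (c) is recalled in section~\ref{sec:app}.

\begin{thmo}[Todor\v cevi\'c]\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\mathfrak b=\aleph_1$ then there is a compact $S$-space.
\item $\PID$ and $\mathfrak p>\aleph_1$ imply that there are no $S$-spaces.
\item $\PID$ and $\mathfrak b>\aleph_1$ imply that there are no compact Fr\'echet $S$-spaces.
\item Relative to a supercompact cardinal, there is a model of $\PID$ and $\mathfrak p=\aleph_1$ with no compact $S$-spaces.
\end{enumerate}
\end{thmo}

\subsection{Description of results}

Todor\v cevi\'c has asked whether $\mathfrak b$ can replace $\mathfrak p$ in (b); see \cite{T3,T4}. The evidence for this is strongest in the compact case. There $\mathfrak p>\aleph_1$ is not necessary by (d), whereas $\mathfrak b>\aleph_1$ is necessary by (a), and is sufficient for Fr\'echet spaces by (c).

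\begin{questiono}
Do $\PID$ and $\mathfrak b>\aleph_1$ imply that there are no compact $S$-spaces?
\end{questiono}

The answer is negative, and it stays negative when $\mathfrak b$ is lowered to $\mathfrak h$. The counterexample is the one-point compactification of an \emph{Ostaszewski space}. By this we mean a locally compact, locally countable, countably compact Hausdorff topology on $\omega_1$ in which every closed set is countable or co-countable.

\begin{thm}\label{main}
Suppose that there is a supercompact cardinal and that $X$ is an Ostaszewski space. Each of the following holds in some proper forcing extension in which $X$ is still an Ostaszewski space.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\PID$ and $\CH$.
\item $\PID$ and $\mathfrak h=\add(\mathcal M)=\mathfrak c=\aleph_2$.
\end{enumerate}
\end{thm}

Ostaszewski \cite{O} constructed such a space from $\diamondsuit$, which can be added by a small forcing. So both conclusions are consistent relative to a supercompact cardinal. In the second model, the conclusions of Weiss's theorem \cite{W} on perfectly normal spaces and of Balogh's solution \cite{Ba} of the Moore--Mr\'owka problem also fail. It follows that no cardinal in the diagrams of van Douwen and Cicho\'n, except possibly $\add(\mathcal N)$, is the characteristic sought for Szentmikl\'ossy's theorem (corollary~\ref{invariants}). We do not decide the case of $\add(\mathcal N)$.

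Ostaszewski spaces can be destroyed without adding reals, and $\CH$ is consistent with there being none \cite{ER}; see also \cite{ENS}. Theorem~\ref{main}(1) shows that $\PID$ does not account for this. In the other direction, Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} obtain Ostaszewski spaces in many models of $\lnot\CH$ from the principle $\diamondsuit(\mathfrak s^\omega)$. That principle implies $\mathfrak s=\aleph_1$, so it fails in our second model. For positive results on locally compact spaces under $\PID$ and $\mathfrak b>\aleph_1$, see \cite{NZ}.

Our method comes from Hirschorn's proof \cite{H} that $\PID$ is consistent with a nonspecial Aronszajn tree. In the forcing for a $P$-ideal $\I$, a condition may promise that the generic set stays inside members of a given cofinal subfamily of $\I$. Hirschorn turns each failure to extend a condition into such a promise, and thereby shows that the forcing preserves the tree. The new point for spaces is lemma~\ref{key}, where local compactness is used to assemble many local failures into one promise. We also prove preservation theorems for Laver forcing over a generic ultrafilter and for countable support iterations.

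\subsection{Credits and acknowledgements}

The forcing of section~\ref{sec:forcing} descends from \cite{AT,T2}, and we use it in the form given in \cite{H}. Lemmas~\ref{extend}, \ref{complete} and~\ref{uncountable} are from those papers and are reproved for completeness. The analysis of stems in section~\ref{sec:laver} follows a method of Baumgartner and Dordal \cite{BD}; compare \cite{BH}. The proof of theorem~\ref{iteration} has the pattern of Shelah's preservation theorems \cite{Sh} and of Miyamoto's theorem on Souslin trees \cite{Mi}. Forcing axioms relativized to a fixed object have been used to obtain models of $\PID$ by Todor\v cevi\'c \cite{T5}, Krueger \cite{K}, and Guzm\'an and Todor\v cevi\'c \cite{GT}. We make no claim of novelty for the elementary facts in section~\ref{sec:top}.

\section{Prerequisites}

\subsection{Terminology}

We write $q\le p$ when $q$ is the stronger condition. A \emph{model} is a countable $M\prec H_\chi$, with $\chi$ regular and sufficiently large, that contains the fixed objects under discussion, such as the space, the ideal and the poset. We put $\delta_M=M\cap\omega_1$.

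A poset is \emph{completely proper} if, for every model $M$, every condition in $M$ belongs to an $M$-generic filter that has a lower bound. Such a poset is proper and adds no countable sequences of ordinals. For a class $\Gamma$ of posets, $\FA(\Gamma)$ says that any $\aleph_1$ dense subsets of a member of $\Gamma$ are met by a filter.

For cardinal characteristics we follow \cite{Bl}. In particular, $\mathfrak h$ is the least number of dense open subsets of $([\omega]^\omega,\subseteq^*)$ with empty intersection. We have $\mathfrak h\le\mathfrak b,\mathfrak s$ and $\add(\mathcal M)=\min\{\mathfrak b,\cov(\mathcal M)\}$. The inequality $\cov(\mathcal M)>\aleph_1$ is equivalent to $\FA(\text{countable posets})$.

\subsection{Topology}\label{sec:top}

Fix an Ostaszewski space $X$, and let $\B$ be the family of its compact open sets. Compact subsets of $X$ are countable, hence metrizable and zero-dimensional. So $X$ is first countable, and $\B$ is a base closed under finite unions, intersections and differences.

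In a forcing extension, $X$ denotes the topology generated by $\B$. Every nonempty member of $\B$ is homeomorphic to a countable successor ordinal, so it remains compact. Hence $X$ remains locally compact, locally countable and first countable, and its family of compact open sets is still $\B$. The closure of a ground model set does not change.

\begin{defn}
A set $Z\subseteq\omega_1$ is \emph{small} if it is contained in a member of $\B$, and \emph{large} otherwise.
\end{defn}

These notions are absolute. Small sets are countable, their closures are small, and the compact sets are exactly the small closed sets.

\begin{lem}\label{char}
In any extension preserving $\omega_1$, the space $X$ is Ostaszewski iff every large set has co-countable closure. In that case every large set has a countable large subset.
\end{lem}

\begin{proof}
Suppose that $X$ is Ostaszewski. A countable closed set is compact, by countable compactness, and so is small. Thus the closure of a large set is co-countable.

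Conversely, suppose that large sets have co-countable closure. Then every closed set is countable or co-countable. A countably infinite set has an accumulation point: by compactness if it is small, and because its closure is uncountable if it is large.

For the last assertion, suppose that $Z$ is large and all its countable subsets are small. Then $Z$ is uncountable. Choose $z_\alpha\in Z$ and $B_\alpha\in\B$ for $\alpha<\omega_1$ as follows. Take $B\in\B$ containing $\{z_\beta:\beta<\alpha\}$, pick $z_\alpha\in Z$ outside $B\cup\bigcup_{\beta<\alpha}B_\beta$, and let $B_\alpha\ni z_\alpha$ be disjoint from $B$. Then $B_\alpha$ contains no $z_\beta$ with $\beta\ne\alpha$. The large set $\{z_\alpha:\alpha\text{ even}\}$ therefore has no $z_\alpha$ with $\alpha$ odd in its closure, a contradiction.
\end{proof}

\begin{lem}\label{reflect}
If $M$ is a model and $Z\in M$ is large, then $Z\cap M$ is large and its closure includes $\omega_1\setminus\delta_M$.
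\end{lem}

\begin{proof}
By lemma~\ref{char} and elementarity, $Z$ has a countable large subset $Z_0\in M$. Both $Z_0$ and $\omega_1\setminus\cl Z_0$ are countable members of $M$, so both are subsets of $\delta_M$.
\end{proof}

We say that a proper poset \emph{preserves $X$} if it forces that $X$ is an Ostaszewski space. A large ground model set has co-countable closure in every extension, so lemma~\ref{char} gives the following criterion.

\begin{prop}\label{criterion}
Let $P$ be proper. Suppose that whenever $p$ forces $\dot Z$ to be large, there are $q\le p$ and a large set $E$ in the ground model such that $q\Vdash E\subseteq\cl\dot Z$. Then $P$ preserves $X$.
\end{prop}

Largeness imposes $\aleph_1$ requirements on a set. The next lemma reduces them to countably many.

\begin{lem}\label{countable}
Let $\A$ be a countable poset and let $Z_a\subseteq\omega_1$ for $a\in\A$. Suppose that $\bigcup_{a'\le a}Z_{a'}$ is large for every $a\in\A$. Then there are a large set $E$ and countably many dense subsets of $\A$ such that every filter $H$ meeting them, in the ground model or in an extension, satisfies
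\[
E\subseteq\cl\bigcup_{a\in H}Z_a .
\]
In particular, $\bigcup_{a\in H}Z_a$ is large.
\end{lem}

\begin{proof}
The set $\bigcap_{a\in\A}\cl\bigcup_{a'\le a}Z_{a'}$ is co-countable. Let $E$ be a countable large subset of it, and fix a countable local base at each point of $E$. For each $U$ in one of these bases, $\{a:Z_a\cap U\ne\emptyset\}$ is dense. These dense sets are as required.
\end{proof}

\begin{cor}\label{easy}
Countable posets and $\sigma$-closed posets preserve $X$.
\end{cor}

\begin{proof}
Suppose that $p\in P$ forces $\dot Z$ to be large, and put $Z_a=\{\xi:a\Vdash\xi\in\dot Z\}$. For $a\le p$, the set $\bigcup_{a'\le a}Z_{a'}$ is large, since $a$ forces it to include $\dot Z$. If $P$ is countable, apply lemma~\ref{countable} to the conditions below $p$ and the generic filter, and then use proposition~\ref{criterion}.

If $P$ is $\sigma$-closed, take a model $M\ni p,\dot Z$ and let $\A=\{a\in P\cap M:a\le p\}$. By lemma~\ref{reflect} and elementarity, the hypothesis of lemma~\ref{countable} holds for $\A$. Take a filter $H$ on $\A$ with $\bigcup_{a\in H}Z_a$ large. A lower bound of $H$ forces this set to be included in $\dot Z$.
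\end{proof}

\section{General results}

\subsection{The forcing notion}\label{sec:forcing}

Let $\I$ be a $P$-ideal on an ordinal $\theta$. \emph{Cofinal} will mean cofinal in $(\I,\subseteq^*)$. We use two consequences of $\sigma$-directedness. A countable union of noncofinal families is not cofinal. If $C$ is cofinal and $y\in\I$, then $\{z\in C:y\subseteq^*z\}$ is cofinal.

\begin{defn}
The poset $\R(\I)$ consists of the pairs $p=(x_p,\C_p)$ such that
\begin{enumerate}[label=(\roman*)]
\item $x_p\in\I$,
\item $\C_p$ is a nonempty countable collection of subfamilies of $\I$,
\item $\{z\in C:x_p\subseteq z\}$ is cofinal for each $C\in\C_p$.
\end{enumerate}
We put $q\le p$ if $x_q$ end extends $x_p$ and $\C_q\supseteq\C_p$.
\end{defn}

Suppose that $C$ is cofinal and all its members include $x_p$. Then
\[
p^C=(x_p,\C_p\cup\{C\})
\]
is a condition below $p$, and
\begin{equation}\label{promise}
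\text{for every $q\le p^C$ there is $z\in C$ with $x_q\subseteq z$.}
\end{equation}

We say that $y\in\I$ \emph{bounds} a model $M$ if $z\subseteq^*y$ for all $z\in\I\cap M$. Every model has such a bound. If $y$ bounds $M$ and $z\in\I\cap M$, then $z\setminus y$ is a finite subset of $M$, so both $z\setminus y$ and $z\cap y$ belong to $M$.

\begin{lem}\label{extend}
Suppose that $y$ bounds $M$, $p\in\R(\I)\cap M$ and $x_p\subseteq y$. For every dense $D\in M$ there is $q\le p$ in $D\cap M$ with $x_q\subseteq y$.
\end{lem}

\begin{proof}
Let $C$ be the family of all $z\in\I$ such that $x_p\subseteq z$ and no $q\le p$ in $D$ has $x_q\subseteq z$. Then $C\in M$. If the lemma fails, elementarity gives $x_p\cup(z\cap y)\in C$ for every $z\in\I\cap M$. So $C$ is cofinal, again by elementarity. By \eqref{promise}, $p^C$ has no extension in $D$, which is impossible.
\end{proof}

\subsection{The associated game}

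In the game of \cite[\S3.2]{H}, one player extends the condition while keeping its first coordinate inside a set $y$, and the other deletes finitely many points of $y$ at each move. It is convenient here to arrange the positions in a countable poset.

\begin{defn}
Suppose that $y$ bounds $M$, $p\in\R(\I)\cap M$ and $x_p\subseteq y$. Let $\A(M,y,p)$ be the set of pairs $(q,w)$ such that
\[
q\in\R(\I)\cap M,\qquad q\le p,\qquad x_q\subseteq w\subseteq y,\qquad y\setminus w\text{ is finite}.
\]
We put $(q',w')\le(q,w)$ if $q'\le q$ and $w'\subseteq w$.
\end{defn}

Note that each such $w$ also bounds $M$.

\begin{lem}\label{complete}
There are countably many dense subsets of $\A(M,y,p)$ such that, for every filter $H$ meeting them, the first coordinates of members of $H$ meet every dense subset of $\R(\I)$ in $M$ and have a common lower bound.
\end{lem}

\begin{proof}
For dense $D\in M$, the set of $(q,w)$ with $q\in D$ is dense by lemma~\ref{extend}. For each $C\subseteq\I$ in $M$, let $D_C$ consist of those $(q,w)$ for which either
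\begin{enumerate}[label=(\alph*)]
\item no $(q',w')\le(q,w)$ has $C\in\C_{q'}$, or
\item $\{z\in C:w\subseteq z\}$ is cofinal.
\end{enumerate}
To see that $D_C$ is dense, it suffices to consider $(q,w)$ with $C\in\C_q$. The family $\{z\in C:x_q\subseteq z\text{ and }w\subseteq^*z\}$ is cofinal. It is covered by the countably many families $\{z\in C:w\setminus t\subseteq z\}$, for $t\subseteq w\setminus x_q$ finite. One of these is cofinal, and then $(q,w\setminus t)\in D_C$.

Let $H$ meet all these dense sets, and put
\[
x=\bigcup_{(q,w)\in H}x_q,\qquad \C=\bigcup_{(q,w)\in H}\C_q .
\]
Since $H$ is directed, $x$ end extends each $x_q$, and $x\subseteq w$ for every $(q,w)\in H$. In particular $x\in\I$. If $C\in\C$ then $C\in M$, and a member of $H\cap D_C$ cannot satisfy (a). So it satisfies (b), and $\{z\in C:x\subseteq z\}$ is cofinal. Thus $(x,\C)$ is a condition, and it is the required lower bound.
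\end{proof}

\subsection{Complete properness}

Lemma~\ref{complete} shows that $\R(\I)$ is completely proper. Call $\I$ \emph{critical} if $\theta$ is not a countable union of sets orthogonal to $\I$, but every smaller ordinal is. In this case $\theta$ has uncountable cofinality.

\begin{lem}\label{uncountable}
$\FA(\{\R(\I):\I\text{ is critical}\})$ implies $\PID$.
\end{lem}

\begin{proof}
Consider a $P$-ideal for which the second alternative of $\PID$ fails. By well-ordering its underlying set and restricting to an initial segment, we may assume that it is a critical ideal $\I$ on $\theta$.

Let $p\in\R(\I)$ and $\sup x_p<\xi<\theta$. For $C\in\C_p$ put
\[
O_C=\{\eta<\theta:\{z\in C:x_p\cup\{\eta\}\subseteq z\}\text{ is not cofinal}\}.
\]
This set is orthogonal to $\I$. Otherwise, take an infinite $x\subseteq O_C$ in $\I$. The cofinal family $\{z\in C:x_p\subseteq z\text{ and }x\subseteq^*z\}$ would be covered by countably many noncofinal families, one for each $\eta\in x$. Since $\I$ is critical, some $\eta\ge\xi$ lies in no $O_C$. Then $(x_p\cup\{\eta\},\C_p)$ is a condition below $p$.

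So the generic set is forced to be cofinal in $\theta$. By complete properness it is forced to be uncountable. Hence, for each $\alpha<\omega_1$, the conditions $p$ for which $x_p$ has order type at least $\alpha$ are dense. If a filter $G$ meets these dense sets, then the first $\omega_1$ elements of $\bigcup_{p\in G}x_p$ form a set locally in $\I$.
\end{proof}

\subsection{Preservation of Ostaszewski spaces}

We now show that confining the conditions to a set $y$ does not prevent us from forcing points into a large set.

\begin{lem}\label{key}
Suppose that $y$ bounds $M$, $p,\dot Z\in M$, $x_p\subseteq y$, and $p\in\R(\I)$ forces $\dot Z$ to be large. Then the set
\[
W=\{\xi:\text{some $q\le p$ in $M$ with $x_q\subseteq y$ forces $\xi\in\dot Z$}\}
\]
is large.
\end{lem}

\begin{proof}
Suppose that $W\subseteq B\in\B$. Neither $W$ nor $B$ need belong to $M$. For $z\in\I$ put
\[
Z(z)=\{\xi:\text{some $q\le p$ with $x_q\subseteq x_p\cup z$ forces $\xi\in\dot Z$}\}.
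\]
The map $z\mapsto Z(z)$ is monotone and belongs to $M$.

If $z\in\I\cap M$ and $z\subseteq y$, then $Z(z)\cap M\subseteq W\subseteq B$ by elementarity. By lemma~\ref{reflect}, $Z(z)$ is small. It is therefore a countable member of $M$, so $Z(z)\subseteq M$ and $\cl Z(z)\subseteq B$. Applying this to $z\cap y$, we obtain
\begin{equation}\label{inM}
\text{for every $z\in\I\cap M$ there is a finite $t\subseteq z$ with $\cl Z(z\setminus t)\subseteq B$.}
\end{equation}
By elementarity,
\begin{equation}\label{all}
\text{for every $z\in\I$ there is a finite $t\subseteq z$ with $\cl Z(z\setminus t)$ compact.}
\end{equation}

Next define
\[
L(z)=\bigcap\{\cl Z(z\setminus t):t\subseteq z\text{ finite}\},\qquad L=\bigcup_{z\in\I}L(z).
\]
Then $L\in M$. Every point of $L\cap M$ lies in $L(z)$ for some $z\in\I\cap M$, and hence in $B$ by \eqref{inM}. So $L$ is small by lemma~\ref{reflect}. Fix $B_0\in\B$ with $L\subseteq B_0$.

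Let $z\in\I$ be arbitrary. The closed sets $\cl Z(z\setminus t)\setminus B_0$, for $t\subseteq z$ finite, are directed downwards. Their intersection is $L(z)\setminus B_0=\emptyset$, and one of them is compact by \eqref{all}. Hence one of them is empty. This proves that
\[
C=\{x_p\cup z:z\in\I\text{ and }Z(z)\subseteq B_0\}
\]
is cofinal.

If $q\le p^C$ forces $\xi\in\dot Z$, then \eqref{promise} gives $z\in\I$ with $Z(z)\subseteq B_0$ and $x_q\subseteq x_p\cup z$. So $\xi\in B_0$. Therefore $p^C\Vdash\dot Z\subseteq B_0$, contrary to the assumption on $p$.
\end{proof}

\begin{thm}\label{pid-preserves}
For every $P$-ideal $\I$ on an ordinal, $\R(\I)$ preserves $X$.
\end{thm}

\begin{proof}
Suppose that $p$ forces $\dot Z$ to be large. Take a model $M\ni p,\dot Z$ and a set $y\supseteq x_p$ bounding $M$. For $a=(q,w)\in\A(M,y,p)$ put $Z_a=\{\xi:q\Vdash\xi\in\dot Z\}$. Lemma~\ref{key}, applied to $q$ and $w$, shows that $\bigcup_{a'\le a}Z_{a'}$ is large.

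Choose a filter $H$ meeting the dense sets of lemmas~\ref{countable} and~\ref{complete}. The set $E=\bigcup_{a\in H}Z_a$ is large, and the lower bound given by lemma~\ref{complete} forces $E\subseteq\dot Z$. Now apply proposition~\ref{criterion}.
\end{proof}

\subsection{Laver forcing}\label{sec:laver}

To increase $\mathfrak h$ we shall diagonalize a generic ultrafilter. Given a sequence $(C_k:k<\omega)$ of closed subsets of $X$, an infinite $A\subseteq\omega$, and a nonprincipal ultrafilter $\U$ on $\omega$, define
\begin{align*}
\Li(A)&=\{x:\text{each neighbourhood of $x$ meets $C_k$ for almost all $k\in A$}\},\\
\lim\nolimits_\U C_k&=\{x:\text{each neighbourhood of $x$ meets $C_k$ for $\U$-many $k$}\}.
\end{align*}
Here ``almost all'' means all but finitely many. Both sets are closed. If $A'\subseteq^*A$ then $\Li(A')\supseteq\Li(A)$, and if $A\in\U$ then $\Li(A)\subseteq\lim_\U C_k$.

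\begin{lem}\label{subsequence}
If each $C_k$ is compact, then every infinite $A_0\subseteq\omega$ has an infinite subset $A$ such that either
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\bigcup_{k\in A}C_k$ is small, or
\item $\Li(A)$ is co-countable.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that (1) fails for every infinite subset of $A_0$. For infinite $a\subseteq A_0$, put $R(a)=\bigcup\{\Li(a'):a'\in[a]^\omega\}$.

We claim that $R(a)$ is co-countable. Each set $\bigcup_{k\in a\setminus n}C_k$ is large, so all but countably many points $x$ lie in the closures of all these sets. Given such an $x$, with a decreasing local base $(U_j:j<\omega)$, choose $k_0<k_1<\cdots$ in $a$ so that $C_{k_j}$ meets $U_j$. Then $x\in\Li(\{k_j:j<\omega\})$, proving the claim.

Take a model $M$ containing $A_0$ and the sequence. Order $\A=[A_0]^\omega\cap M$ by inclusion, and put $Z_a=\Li(a)$. For $a\in\A$, the set $R(a)\cap M$ is large by lemma~\ref{reflect}. By elementarity it is included in $\bigcup_{a'\le a}Z_{a'}$. Lemma~\ref{countable} gives a filter $H$ on $\A$ such that $\bigcup_{a\in H}\Li(a)$ is large. Let $A\subseteq A_0$ be an infinite pseudo-intersection of the countable family $H$. Then $\Li(A)$ is closed and large, so (2) holds.
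\end{proof}

\begin{defn}
A nonprincipal ultrafilter $\U$ on $\omega$ is \emph{$X$-good} if, for every sequence $(C_k)$ of compact subsets of $X$, either $\bigcup_{k\in A}C_k$ is small for some $A\in\U$, or $\lim_\U C_k$ is co-countable.
\end{defn}

The conditions of $\Lv(\U)$ are trees $T$ of strictly increasing finite sequences of integers. Each has a \emph{stem} $s$ comparable with all its nodes, and $\{k:t^\frown k\in T\}\in\U$ whenever $s\subseteq t\in T$. The order is inclusion. The intersection of two conditions with the same stem is a condition with that stem, so $\Lv(\U)$ is $\sigma$-centered. The range of the generic sequence is almost included in every member of $\U$. We write $T_t$ for the set of nodes of $T$ comparable with $t$.

\begin{lem}\label{laver}
If $\U$ is $X$-good then $\Lv(\U)$ preserves $X$.
\end{lem}

\begin{proof}
Suppose that $T^0$ forces $\dot Z$ to be large. Say that a sequence $t$ \emph{rejects} $B\in\B$ if some condition with stem $t$ forces $\dot Z\cap B=\emptyset$. Put
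\[
F_t=\omega_1\setminus\bigcup\{B\in\B:t\text{ rejects }B\}.
\]
The sets rejected by $t$ form an ideal in $\B$. So, by compactness, $t$ rejects $B$ iff $B\cap F_t=\emptyset$. Also, $t$ rejects $B$ iff $t^\frown k$ rejects $B$ for $\U$-many $k$: in one direction restrict a witnessing tree, and in the other take the union of the witnessing trees. Consequently
\begin{equation}\label{limit}
F_t=\lim\nolimits_\U F_{t^\frown k}.
\end{equation}
Finally, since conditions with the same stem are compatible,
\begin{equation}\label{stem}
\text{if a condition with stem $t$ forces $\xi\in\dot Z$, then $\xi\in F_t$.}
\end{equation}

We claim that every $T\le T^0$ has a node $t$, extending its stem $s$, with $F_t$ co-countable. If not, then $F_t$ is countable, and hence compact, whenever $s\subseteq t\in T$. Fix $B\in\B$ including $F_s$.

Suppose that $s\subseteq t\in T$ and $F_t\subseteq B$. Apply goodness to the sets $F_{t^\frown k}$, using $\emptyset$ when $t^\frown k\notin T$. By \eqref{limit} their limit is not co-countable, so some $B'\in\B$ includes $F_{t^\frown k}$ for $\U$-many $k$. Since $t$ rejects $B'\setminus B$, so do $\U$-many of its immediate successors. Hence $F_{t^\frown k}\subseteq B$ for $\U$-many $k$.

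We can therefore prune $T$ to a condition $T'$ with stem $s$ such that $F_t\subseteq B$ whenever $s\subseteq t\in T'$. By \eqref{stem}, $T'$ forces $\dot Z\subseteq B$. This contradiction proves the claim.

Let $E$ be the intersection of those $F_t$ that are co-countable. Then $E$ is co-countable. Given $T\le T^0$ and $B\in\B$ meeting $E$, take $t\in T$ as in the claim. Since $t$ does not reject $B$, some extension of $T_t$ forces $\dot Z\cap B\ne\emptyset$. Thus $T^0\Vdash E\subseteq\cl\dot Z$, and proposition~\ref{criterion} applies.
\end{proof}

\begin{cor}\label{mathias}
Let $\dot\U$ name the ultrafilter added by $([\omega]^\omega,\subseteq^*)$. Then the proper poset $([\omega]^\omega,\subseteq^*)*\Lv(\dot\U)$ preserves $X$.
\end{cor}

\begin{proof}
The first factor is $\sigma$-closed, so it preserves $X$ by corollary~\ref{easy}. It adds no new sequences of compact subsets of $X$, as these sets are countable. By lemma~\ref{subsequence} and genericity, $\dot\U$ is forced to be $X$-good. Apply lemma~\ref{laver} in the extension.
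\end{proof}

\subsection{Countable support iterations}

We use the standard extension lemma from the proof that properness is preserved; see \cite[\S2]{Ab}.

\begin{lemo}[Shelah]
Let $(P_\alpha,\dot Q_\alpha:\alpha<\lambda)$ be a countable support iteration of proper posets, let $M$ be a model, and let $\alpha\le\beta\le\lambda$ belong to $M$. Suppose that $q\in P_\alpha$ is $(M,P_\alpha)$-generic, $\dot p$ is a $P_\alpha$-name, and $q$ forces that $\dot p\in P_\beta\cap M$ and $\dot p\res\alpha\in\dot G_\alpha$. Then there is an $(M,P_\beta)$-generic $q'$ such that $q'\res\alpha=q$ and $q'\Vdash\dot p\in\dot G_\beta$.
\end{lemo}

\begin{thm}\label{iteration}
Let $(P_\alpha,\dot Q_\alpha:\alpha<\lambda)$ be a countable support iteration of proper posets. Suppose that each $P_\alpha$ forces that if $X$ is Ostaszewski then $\dot Q_\alpha$ preserves $X$. Then $P_\lambda$ preserves $X$.
\end{thm}

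\begin{proof}
We argue by induction on $\lambda$, and only the limit case needs proof. Suppose that $p\in P_\lambda$ forces $\dot Z$ to be large, and take a model $M\ni p,\dot Z$. Choose a countable large set $E\subseteq\omega_1\setminus\delta_M$. Let $(U_n:n<\omega)$ list the members of a countable local base at each point of $E$. Let $0=\alpha_0<\alpha_1<\cdots$ be a cofinal sequence in $M\cap\lambda$.

We construct $(M,P_{\alpha_n})$-generic conditions $q_n$, with $q_{n+1}\res\alpha_n=q_n$, and $P_{\alpha_n}$-names $\dot p_n$, with $\dot p_0=\check p$. We require $q_n$ to force that
\begin{enumerate}[label=(\roman*)]
\item $\dot p_n\in P_\lambda\cap M$ and $\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$,
\item if $n>0$, then $\dot p_n\le\dot p_{n-1}$ and $\dot p_n\Vdash_{P_\lambda}\dot Z\cap U_{n-1}\ne\emptyset$.
\end{enumerate}

Given $q_n$ and $\dot p_n$, let $G\subseteq P_{\alpha_n}$ be generic with $q_n\in G$, and let $p_n$ be the value of $\dot p_n$. In $V[G]$ define
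\[
Y=\{\xi:\text{some $r\le p_n$ in $P_\lambda$ with $r\res\alpha_n\in G$ forces $\xi\in\dot Z$}\}.
\]
Then $Y\in M[G]$. If $G$ is extended to a $P_\lambda$-generic filter containing $p_n$, the value of $\dot Z$ is a subset of $Y$. Hence $Y$ is large.

By the induction hypothesis, $X$ is Ostaszewski in $V[G]$. Since $q_n$ is generic, $M[G]\cap V=M$. Lemma~\ref{reflect}, applied in $V[G]$ to $M[G]$, gives a point $\xi\in Y\cap M\cap U_n$. By elementarity, $\xi\in Y$ has a witness $r$ in $M[G]\cap P_\lambda=M\cap P_\lambda$. Let $\dot p_{n+1}$ be a $P_{\alpha_n}$-name for such an $r$. Applying Shelah's lemma to $q_n$ and $\dot p_{n+1}\res\alpha_{n+1}$ gives $q_{n+1}$.

Let $q=\bigcup_nq_n$, regarded as a member of $P_\lambda$. For all $m\ge n$, the condition $q$ forces $\dot p_n\res\alpha_m\in\dot G_{\alpha_m}$. It also forces that the support of $\dot p_n$ is included in $M\cap\lambda$, and so in $\sup_m\alpha_m$. As in the proof that properness is preserved, it follows that $q\Vdash\dot p_n\in\dot G_\lambda$ for every $n$. So $q$ is compatible with $p$ and forces that $\dot Z$ meets every $U_n$. That is, $q\Vdash E\subseteq\cl\dot Z$, and proposition~\ref{criterion} applies.
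\end{proof}

\section{Forcing axioms and the two models}\label{sec:models}

We consider three classes of proper posets. The third is needed only for corollary~\ref{invariants}.
\begin{itemize}
\item $\Gamma_0$ consists of the posets $\R(\I)$ with $\I$ critical.
\item $\Gamma_X$ consists of the proper posets that preserve $X$.
\item $\Gamma_{\mathrm{bd}}$ consists of the proper $\omega^\omega$-bounding posets.
\end{itemize}

\begin{thm}\label{axiom}
If $X$ is an Ostaszewski space, then $\FA(\Gamma_X)$ implies $\PID$, $\cov(\mathcal M)>\aleph_1$ and $\mathfrak h>\aleph_1$.
\end{thm}

\begin{proof}
We have $\Gamma_0\subseteq\Gamma_X$ by theorem~\ref{pid-preserves}, so $\PID$ follows from lemma~\ref{uncountable}. Corollary~\ref{easy} gives $\cov(\mathcal M)>\aleph_1$.

Let $\mathcal D_\alpha$, for $\alpha<\omega_1$, be dense open subsets of $([\omega]^\omega,\subseteq^*)$. Consider the poset of corollary~\ref{mathias}, and let $\dot r$ name the range of its generic sequence. For each $\alpha$, densely many conditions force $\dot r\setminus n\subseteq A$ for some particular $n<\omega$ and $A\in\mathcal D_\alpha$. For each $n$, densely many force some particular $m>n$ into $\dot r$. Take a filter meeting these dense sets, and let $r$ be the set of integers forced into $\dot r$ by its members. Then $r$ is infinite and belongs to every $\mathcal D_\alpha$.
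\end{proof}

The next lemma is Baumgartner's construction of a model of the proper forcing axiom \cite[Chapter~31]{J}, restricted to a subclass.

\begin{lem}\label{baumgartner}
Let $\kappa$ be supercompact and let $\Gamma$ be one of the three classes. There is a countable support iteration of length $\kappa$, each iterand of which is trivial, a collapse $\mathrm{Col}(\omega_1,\nu)$, or a member of $\Gamma$, that forces $\FA(\Gamma)$ and $\mathfrak c\le\kappa=\aleph_2$.
\end{lem}

\begin{proof}
Fix a Laver function $f:\kappa\to V_\kappa$. At an inaccessible stage $\alpha$, use $f(\alpha)$ if it is a $P_\alpha$-name for a member of $\Gamma$ or the trivial poset, and use the trivial poset otherwise. At every other stage $\alpha$, use $\mathrm{Col}(\omega_1,\omega_1+\alpha)$. The limit $P_\kappa$ is proper and $\kappa$-cc, and has size $\kappa$. So it forces $\mathfrak c\le\kappa=\aleph_2$.

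Let $G\subseteq P_\kappa$ be generic and let $Q\in\Gamma$ in $V[G]$. Choose a name $\dot Q$ for $Q$ that is forced to be in $\Gamma$ or trivial. Take $j:V\to N$ with critical point $\kappa$ and $j(f)(\kappa)=\dot Q$, where $N$ is closed under sequences of length $\nu<j(\kappa)$. Membership of a poset in $\Gamma$ depends only on sets of bounded rank relative to that poset. So for sufficiently large $\nu$, the iterand of $j(P_\kappa)$ at stage $\kappa$ is $\dot Q$.

Extend $G$ to a $j(P_\kappa)$-generic filter $G'$, with component $H\subseteq Q$ at stage $\kappa$, and lift $j$ to $V[G]\to N[G']$. The set $j[H]$ belongs to $N[G']$. If $\mathcal D\in V[G]$ is a family of $\aleph_1$ dense subsets of $Q$, then $j[H]$ generates a filter meeting every member of $j(\mathcal D)=j[\mathcal D]$. By elementarity, $V[G]$ contains a filter meeting every member of $\mathcal D$.
\end{proof}

For $\CH$ we need one more result. It is the iteration theorem behind the consistency of $\PID+\CH$ in \cite{T2}, and rests on Shelah's theory of completeness systems \cite{Sh}. For the posets exactly as defined here, see \cite[\S\S3--4]{H}.

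\begin{thmo}[Todor\v cevi\'c; Hirschorn]
A countable support iteration adds no reals if each iterand is trivial, a collapse $\mathrm{Col}(\omega_1,\nu)$, or a member of $\Gamma_0$.
\end{thmo}

\begin{proof}[Proof of theorem~\ref{main}]
For (1), use lemma~\ref{baumgartner} with $\Gamma_0$. By corollary~\ref{easy} and theorems~\ref{pid-preserves} and~\ref{iteration}, the iteration preserves $X$. It forces $\PID$ by lemma~\ref{uncountable}. It adds no reals and collapses the ground model continuum to $\aleph_1$, so it forces $\CH$.

For (2), use lemma~\ref{baumgartner} with $\Gamma_X$. The iteration preserves $X$ by corollary~\ref{easy} and theorem~\ref{iteration}. By theorem~\ref{axiom}, the extension satisfies $\PID$ and $\mathfrak h=\cov(\mathcal M)=\mathfrak c=\aleph_2$. Since $\mathfrak h\le\mathfrak b$, it also satisfies $\add(\mathcal M)=\aleph_2$.
\end{proof}

\section{Applications}\label{sec:app}

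Throughout this section we assume that a supercompact cardinal is consistent.

\subsection{Compact and countably compact spaces}

\begin{cor}\label{topology}
$\PID+\mathfrak h=\add(\mathcal M)=\mathfrak c=\aleph_2$ is consistent with the simultaneous existence of
\begin{enumerate}[label=\textup{(\alph*)}]
\item a compact $S$-space,
\item a compact countably tight space that is not sequential,
\item a first countable, perfectly normal, countably compact space that is not compact.
\end{enumerate}
The same is true of $\PID+\CH$.
\end{cor}

\begin{proof}
We recall why an Ostaszewski space $X$ provides all three. By lemma~\ref{char}, every subset of $X$ is countable or has a countable subset with co-countable closure. So $X$ is hereditarily separable. It is not Lindel\"of, being uncountable and locally countable.

The one-point compactification $K$ of $X$ is therefore a compact $S$-space, and in particular is countably tight. Since $X$ is countably compact, no sequence in $X$ converges to the point at infinity. Thus $X$ is sequentially closed but not closed in $K$.

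Of any two disjoint closed subsets of $X$, one is countable and hence compact, so $X$ is normal. A co-countable closed set is a $G_\delta$. So is a countable closed set, because it has a countable neighbourhood. Hence $X$ is perfectly normal.
\end{proof}

When $\mathfrak b>\aleph_1$, the space in (a) cannot be made Fr\'echet.

\begin{prop}[Todor\v cevi\'c]
$\PID$ and $\mathfrak b>\aleph_1$ imply that there are no compact Fr\'echet $S$-spaces.
\end{prop}

\begin{proof}
Given such a space, choose points $x_\alpha$ and open sets $U_\alpha\ni x_\alpha$, for $\alpha<\omega_1$, with $x_\beta\notin U_\alpha$ whenever $\beta>\alpha$. Choose closed neighbourhoods $N_\alpha\subseteq U_\alpha$ of $x_\alpha$. Let $\I$ consist of the countable subsets of $Y=\{x_\alpha:\alpha<\omega_1\}$ that meet each $N_\alpha$ in a finite set. Since $\mathfrak b>\aleph_1$, this is a $P$-ideal (see \cite[\S5.1]{H}).

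A set locally in $\I$ is discrete, hence countable. So $\PID$ gives an uncountable $A\subseteq Y$ orthogonal to $\I$. A complete accumulation point of $A$ lies in no $U_\alpha$. A sequence in $A$ converging to that point gives an infinite subset of $A$ in $\I$, a contradiction.
\end{proof}

\subsection{Cardinal characteristics}

\begin{cor}\label{invariants}
Let $\mathfrak x$ be one of $\mathfrak p,\mathfrak t,\mathfrak h,\mathfrak s,\mathfrak g,\mathfrak b,\mathfrak a,\mathfrak d,\mathfrak r,\mathfrak u,\mathfrak i,\mathfrak c$, or a characteristic in Cicho\'n's diagram other than $\add(\mathcal N)$. Then $\mathrm{ZFC}+\PID$ does not prove that the nonexistence of compact $S$-spaces is equivalent to $\mathfrak x>\aleph_1$.
\end{cor}

\begin{proof}
For $\mathfrak p$ and $\mathfrak t$, use part (d) of Todor\v cevi\'c's theorem in the introduction, recalling that $\mathfrak p=\aleph_1$ implies $\mathfrak t=\aleph_1$. Each of the others, except $\cov(\mathcal N)$, is at least $\mathfrak h$ or at least $\add(\mathcal M)$ \cite{Bl}. So corollary~\ref{topology} applies to it.

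For $\cov(\mathcal N)$, use lemma~\ref{baumgartner} with $\Gamma_{\mathrm{bd}}$. This class contains random forcing and includes $\Gamma_0$, so the extension satisfies $\PID$ and $\cov(\mathcal N)=\aleph_2$. Countable support iterations of proper $\omega^\omega$-bounding posets are $\omega^\omega$-bounding \cite{Sh}, and the ground model continuum is collapsed to $\aleph_1$. Hence $\mathfrak b=\aleph_1$, and there is a compact $S$-space by part (a) of the same theorem.
\end{proof}

Our preservation arguments do not cover amoeba forcing, and we leave the remaining entry of Cicho\'n's diagram open.

\begin{question}
Do $\PID$ and $\add(\mathcal N)>\aleph_1$ imply that there are no compact $S$-spaces? Do they imply that there are no Ostaszewski spaces?
\end{question}

\end{document}
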